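\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathcal R}
\newcommand{\dia}{\,\diagdown\,}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\charact}{char}

\title{Tridiagonal matrices of bilinear and sesquilinear forms
over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every square matrix over any field with involution (possibly the identity) is shown to be *congruent to a tridiagonal matrix whose off-diagonal entries are $0$, $1$, or $-1$ and follow a fixed pattern. Explicit tridiagonal canonical forms are obtained for congruence over algebraically closed fields of every characteristic, real closed fields, and finite fields of odd order, and for *congruence over all finite fields with nonidentity involution. Pairs of Hermitian, symmetric, or skew-symmetric matrices are also considered.
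\end{abstract}

\section{Introduction}

We prove that
\begin{itemize}
\item[(i)] every bilinear form over every field, and
\item[(ii)] every sesquilinear form over every field with involution
\end{itemize}
has a tridiagonal matrix in some basis. All the parameters of this matrix can be placed on its main diagonal.

Futorny, Horn, and Sergeichuk \cite{fhs} found tridiagonal canonical matrices of (i) and (ii) over an algebraically closed field of characteristic not $2$. Their matrices are built from the eigenvalues of a pencil, and so they need not be defined over a smaller field. De Ter\'an and Dopico \cite{dd} derived from them a canonical form for real congruence; it is block tridiagonal, with $2\times2$ blocks for nonreal eigenvalues. Over more general fields, the classification of forms was studied by Gabriel \cite{gab} and Riehm \cite{rie}. Canonical matrices in characteristic not $2$, up to classification of Hermitian forms over finite extensions, are given in \cite{ser,hs} and are specialized to finite and $p$-adic fields in \cite{ser_fin}. They are built from Frobenius blocks and Toeplitz matrices and are not tridiagonal. Numerical methods for tridiagonalizing two symmetric matrices are given in \cite{gar}.

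Throughout, $\F$ is a field with an involution $a\mapsto\bar a$, and $\F_0$ is its fixed field. We write $A^*:=\bar A^T$. The matrices $A$ and $S^*AS$ with nonsingular $S$ are \emph{*congruent}. The involution may be the identity, in which case *congruence is congruence. If it is not the identity, we fix $\theta\in\F$ with $\bar\theta\ne\theta$. The upper triangular $n\times n$ Jordan block with eigenvalue $\lambda$ is denoted by $J_n(\lambda)$. Put
\[
c:=\begin{cases}-1&\text{if }\charact\F\ne2,\\
0&\text{if }\charact\F=2,\end{cases}
\]
and define the $n\times n$ matrices
\begin{align}
T(a_1,\dots,a_n)&:=\begin{bmatrix}
a_1&1&&&0\\ c&a_2&1\\ &1&a_3&1\\ &&c&a_4&\ddots\\ 0&&&\ddots&\ddots
\end{bmatrix},\label{T}\\[4pt]
T'(a_1,\dots,a_n)&:=\begin{bmatrix}
a_1&1&&&0\\ 1&a_2&1\\ &c&a_3&1\\ &&1&a_4&\ddots\\ 0&&&\ddots&\ddots
\end{bmatrix},\label{T'}
\end{align}
in which $c$ and $1$ alternate along the subdiagonal. If $c=-1$, then the off-diagonal entries are those of the matrices (3) and (4) in \cite[Theorem 1.1]{fhs}.

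Our main result is the following theorem, which is proved in Section \ref{s_main}.

\begin{theorem}\label{t1}
Over an arbitrary field $\F$ with an involution, which may be the identity, every square matrix is *congruent to a direct sum of matrices of the types
\[
J_n(0),\qquad T(a_1,\dots,a_n),\qquad T'(a_1,\dots,a_n),
\]
in which $n\ge1$ and $a_1,\dots,a_n\in\F$.
\end{theorem}

The band cannot be narrowed, since a nonzero alternating matrix is not congruent to a triangular matrix. Theorem \ref{t1} can be applied to each summand of any canonical form for *congruence. In particular, the summands in \cite[Theorem 3]{ser} can be taken tridiagonal over every field of characteristic not $2$, and they are then determined to the same extent as in that theorem.

We next describe explicit canonical summands. The \emph{cosquare} of a nonsingular matrix $A$ is $A^{-*}A$, in which $A^{-*}:=(A^*)^{-1}$. Replacing $A$ by $S^*AS$ replaces its cosquare $\Phi$ by $S^{-1}\Phi S$. For a monic polynomial $f$ of degree $n$ with $f(0)\ne0$, write
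\[
f^\vee(x):=\bar f(0)^{-1}x^n\bar f(1/x).
\]
We call $f$ \emph{admissible} if $n\ge1$, $f=f^\vee$, $f(1)\ne0$, and, when the involution is the identity, $n$ is even. Put
\[
s:=1-x,\qquad \pi:=(1-cx)(c-x).
\]
By Lemma \ref{l_comp}, an admissible $f$ has a unique expansion
\begin{align}
\frac{\pi(1)^m}{f(1)}\,f&=\pi^m+\sum_{j=0}^{m-1}(a_j-\bar a_jx)\,\pi^js^{2m-2j-1}
&&\text{if }n=2m,\label{even}\\
\frac{\theta-\bar\theta}{f(1)}\,f&=\sum_{j=0}^{m}(a_j-\bar a_jx)\,\pi^js^{2m-2j}
&&\text{if }n=2m+1,\label{odd}
\end{align}
with $a_j\in\F$. Define the $n\times n$ matrix
\[
C(f):=\begin{cases}
T(a_0,0,a_1,0,\dots,0,a_{m-1},-1)&\text{if }n=2m,\\
T(a_0,0,a_1,0,\dots,0,a_m)&\text{if }n=2m+1.
\end{cases}
\]
We also need the $n\times n$ matrices
\[
Z_n:=\begin{cases}
T(1,0,\dots,0)&\text{if $n$ is odd},\\
T'(\theta,0,\dots,0)&\text{if $n$ is even and the involution is not the identity},
\end{cases}
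\]
and the $2k\times2k$ matrices
\[
H_k^+:=T'(0,\dots,0),\qquad H_k^-:=T(0,\dots,0).
\]
The letter $p$ always denotes a monic irreducible polynomial over $\F$; we assume $p\ne x$ whenever $p^\vee$ is used.

\begin{theorem}\label{t2}
Let the involution on $\F$ be the identity.

{\rm(a)} Let $\F$ be algebraically closed of characteristic not $2$, or real closed, or finite of odd order. Then every square matrix is congruent to a direct sum, unique apart from the order of its summands, of singular Jordan blocks $J_n(0)$ and matrices from the following table:
\begin{equation}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Summand&Condition&\begin{tabular}{c}Elementary divisors\\[-4pt] of its cosquare\end{tabular}\\
\hline\hline
$C((pp^\vee)^k)$&$p\ne p^\vee$&$p^k,\ (p^\vee)^k$\\ \hline
$H_k^+$&$k$ is even&$(x-1)^k,\ (x-1)^k$\\ \hline
$H_k^-$&$k$ is odd&$(x+1)^k,\ (x+1)^k$\\ \hline
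$\gamma\, C(p^k)$&$p=p^\vee$, $\deg p\ge2$&$p^k$\\ \hline
$\gamma\, Z_k$&$k$ is odd&$(x-1)^k$\\ \hline
$\gamma\, C((x+1)^k)$&$k$ is even&$(x+1)^k$\\ \hline
\end{tabular}
\end{equation}
If $\F$ is algebraically closed, then $\gamma=1$. If $\F$ is real closed, then $\gamma=\pm1$. If $\F$ is finite, then $\gamma=1$ except that, for each $k$, at most one summand from the last two rows may have $\gamma$ equal to a fixed nonsquare.

{\rm(b)} Let $\F$ be algebraically closed of characteristic $2$. Then every square matrix is congruent to a direct sum, unique apart from the order of its summands, of matrices
\[
J_n(0),\qquad C((pp^\vee)^k)\ \ (p\ne p^\vee),\qquad H_k^+\ \ (k\ge1),\qquad Z_k\ \ (k\text{ odd}),
\]
in which $H_k^+$ and $Z_k$ do not both occur for the same $k$.
\end{theorem}

For example, a real $4\times4$ matrix whose cosquare has the eigenvalues $\pm2i$ and $\pm i/2$ is congruent over $\mathbb R$ to $T(1,0,-14/25,-1)$.

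\begin{theorem}\label{t3}
Let $\F$ be a finite field of any characteristic with nonidentity involution. Then every square matrix is *congruent to a direct sum, unique apart from the order of its summands, of matrices
\[
J_n(0),\qquad Z_n,\qquad C(p^k)\ \ (p=p^\vee\ne x-1),\qquad
C((pp^\vee)^k)\ \ (p\ne p^\vee).
\]
\end{theorem}

Theorems \ref{t3} and \ref{t2} are proved in Sections \ref{s_main} and \ref{s_can}. We make no claim of uniqueness for bilinear forms over a field of characteristic $2$ that is not algebraically closed. Pairs of matrices are treated in Section \ref{s_pairs}.

The proof of Theorem \ref{t1} has three steps. We first construct a tridiagonal matrix with a prescribed cosquare. We then show that every other matrix with this cosquare is *congruent to one that differs from it only on the diagonal. These steps do not apply to the eigenvalues $\pm1$ of the cosquare of a bilinear form, which we treat by a separate induction.

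\section{Four lemmas}

The first lemma is Horner's rule written as a determinant. The pattern with zeros in alternate diagonal positions is that of the tridiagonal companion pencils of Antoniou and Vologiannidis \cite{av}, which come from Fiedler's factorization \cite{fie}.

\begin{lemma}\label{l_det}
Let $M=[m_{ij}]$ be an $n\times n$ tridiagonal matrix over a commutative ring such that $m_{i,i+1}m_{i+1,i}$ equals $P$ for odd $i$ and $Q$ for even $i$. Let $M'$ be $M$ without its first row and column.

{\rm(a)} If $n=2m+1$ and the diagonal of $M$ is $(\ell_0,0,\ell_1,\dots,0,\ell_m)$, then
\[
\det M=(-1)^m\sum_{j=0}^m\ell_jP^jQ^{m-j},\qquad \det M'=(-Q)^m.
\]

{\rm(b)} If $n=2m$ and the diagonal of $M$ is $(\ell_0,0,\ell_1,\dots,0,\ell_{m-1},-b)$, then
\[
\det M=(-1)^m\Big(P^m+b\sum_{j=0}^{m-1}\ell_jP^jQ^{m-1-j}\Big),\qquad
\det M'=-b(-Q)^{m-1}.
\]
\end{lemma}

\begin{proof}
Let $D_i$ be the principal minor in rows $i,\dots,n$, and put $D_{n+1}:=1$ and $D_{n+2}:=0$. For even $i<n$ we have $D_i=-QD_{i+2}$. Hence $D_{2j+2}$ is $(-Q)^{m-j}$ in case (a) and $-b(-Q)^{m-1-j}$ in case (b). Now iterate $D_{2j+1}=\ell_jD_{2j+2}-PD_{2j+3}$.
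\end{proof}

For a square matrix $\Psi$, write
$[\Psi\dia I]:=\left[\begin{smallmatrix}0&I\\ \Psi&0\end{smallmatrix}\right]$.

\begin{lemma}\label{l_comp}
{\rm(a)} If $f$ is admissible, then the expansion \eqref{even} or \eqref{odd} exists and is unique. The matrix $C(f)$ is nonsingular, and $f$ is both the characteristic and the minimal polynomial of its cosquare.

{\rm(b)} $Z_n$ is nonsingular and its cosquare is similar to $J_n(1)$.

{\rm(c)} $H_k^+$ is congruent to $[J_k(1)\dia I]$. If $\charact\F\ne2$, then $H_k^-$ is congruent to $[J_k(-1)\dia I]$.
\end{lemma}

\begin{proof}
(a) Let $\mathcal P_n$ be the $\F_0$-space of polynomials $g$ of degree at most $n$ such that $x^n\bar g(1/x)=(-1)^ng(x)$. Then
\[
\mathcal P_1=\{a-\bar ax\mid a\in\F\},\qquad s\in\mathcal P_1,\qquad
\pi\in\mathcal P_2,\qquad \mathcal P_i\mathcal P_j\subset\mathcal P_{i+j}.
\]
Since $\pi(1)\ne0$, the $\F_0$-linear mapping
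\begin{equation}\label{map}
\mathcal P_1^{\,m+1}\to\mathcal P_{2m+1},\qquad
(\ell_0,\dots,\ell_m)\mapsto\sum_j\ell_j\pi^js^{2m-2j}
\end{equation}
is injective: if the sum were zero, $s^2$ would divide the last nonzero $\ell_j$. Both spaces have dimension $(m+1)[\F:\F_0]$, so \eqref{map} is bijective.

We have $x^n\bar f(1/x)=\bar f(0)f(x)$. Dividing this equality by its value at $x=1$ shows that $h:=f/f(1)$ satisfies $x^n\bar h(1/x)=h(x)$. Hence the left side $g$ of \eqref{even} or \eqref{odd} belongs to $\mathcal P_n$. This settles the case of odd $n$. If $n=2m$, then $g-\pi^m$ vanishes at $1$, and we expand $(g-\pi^m)/s\in\mathcal P_{2m-1}$ by \eqref{map}.

Let $C:=C(f)$. Lemma \ref{l_det} applies to $M:=C-xC^*$ with $P=\pi$, $Q=s^2$, $\ell_j=a_j-\bar a_jx$, and $b=s$. It gives
\[
\det M=\pm g,\qquad \det M'=\pm s^{n-1}.
\]
Thus $\det C=\pm g(0)\ne0$, and $M=C^*(\Phi-xI)$, in which $\Phi$ is the cosquare of $C$. So $f$ is the characteristic polynomial of $\Phi$. As $s^{n-1}$ and $f$ are coprime, the minors of order $n-1$ of $M$ have no common factor. Hence $f$ is also the minimal polynomial.

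(b) A tridiagonal matrix of odd size with zero diagonal is singular. Expanding along the first row, we obtain $\det(Z_n-xZ_n^*)=\pm s^n$ for both parities of $n$. The matrix $Z_n-Z_n^*$ is a direct sum of blocks
$\left[\begin{smallmatrix}0&1-c\\ c-1&0\end{smallmatrix}\right]$,
one block $[0]$, and, if $n$ is even, one block $[\theta-\bar\theta]$. Its rank is $n-1$, so the cosquare has a single Jordan block.

(c) Let $\lambda,\mu,\lambda,\dots$ be the subdiagonal of $H_k^\pm$. In both cases $\lambda\mu\ne1$. Put $E:=J_k(0)$. Listing the odd indices before the even ones, we obtain the matrix
$\left[\begin{smallmatrix}0&I+\mu E^T\\ \lambda I+E&0\end{smallmatrix}\right]$.
It is congruent to $[\Psi\dia I]$ for each $\Psi$ that is similar to
\[
(I+\mu E)^{-1}(\lambda I+E)=\lambda I+(1-\lambda\mu)E(I+\mu E)^{-1},
\]
and $J_k(\lambda)$ is such a matrix.
\end{proof}

Over an algebraically closed field of characteristic not $2$, one passes from equivalence to congruence by extracting a square root of a matrix; see \cite[Lemma 2.2]{fhs}. The next lemma replaces that argument when square roots are not available. Its second half is a step of Rutishauser's LR transformation \cite{rut}, adapted to *congruence.

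\begin{lemma}\label{l_key}
Let $\F$ be infinite, and let $\mathcal T$ be a set of tridiagonal $n\times n$ matrices that is closed under $T\mapsto T^*$. Let $\R\ni I$ be a commutative $\F$-algebra of $n\times n$ matrices with a ring involution $u\mapsto u^\circ$ such that $(aI)^\circ=\bar aI$ for $a\in\F$ and
\[
u^*T=Tu^\circ\qquad\text{for all }u\in\R,\ T\in\mathcal T.
\]
Suppose that $z+z^\circ=I$ for some $z\in\R$. Then for each nonsingular $\rho=\rho^\circ\in\R$ there is a nonsingular $S$ such that
\[
S^*(T\rho)S-T\quad\text{is diagonal for every }T\in\mathcal T.
\]
\end{lemma}

\begin{proof}
For an $n\times n$ matrix $X$, let $\Delta(X)$ be the product of its principal minors in rows $i,\dots,n$ for $i=1,\dots,n$. We first find $u\in\R$ such that
\begin{equation}\label{delta}
\Delta(u^\circ\rho u)\ne0.
\end{equation}
Regard $\R$ and $\R_0:=\{y\in\R\mid y^\circ=y\}$ as vector spaces over the infinite field $\F_0$. The polynomial function $y\mapsto\Delta(\rho+y)$ on $\R_0$ is nonzero, since $\Delta(I)=1$. Let $\Delta_0$ be its nonzero homogeneous part of least degree, say $e$. For $h\in\R$,
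\[
(I+h)^\circ\rho(I+h)=\rho+\rho(h+h^\circ)+\rho h^\circ h.
\]
Hence the homogeneous part of degree $e$ of $\Delta((I+h)^\circ\rho(I+h))$ is $\Delta_0(\rho(h+h^\circ))$. It is nonzero because $h\mapsto\rho(h+h^\circ)$ maps $\R$ onto $\R_0$: it takes $z\rho^{-1}y$ to $y$. Thus \eqref{delta} holds for some $u=I+h$, and this $u$ is nonsingular.

Put $\sigma:=u^\circ\rho u=\sigma^\circ$. Then $u^*(T\rho)u=T\sigma$ for all $T\in\mathcal T$. By \eqref{delta}, $\sigma=UL$, in which $U=[u_{ij}]$ is upper triangular, $L=[l_{ij}]$ is lower triangular, and both are nonsingular. For $T=[t_{ij}]\in\mathcal T$, define $M:=L^{-*}(T\sigma)L^{-1}$. Since $\sigma^*T^*=T^*\sigma$, we have
\[
M=L^{-*}TU,\qquad M^*=L^{-*}T^*U.
\]
The matrices $L^{-*}$ and $U$ are upper triangular, so both $M$ and $M^*$ are zero below the subdiagonal. Therefore $M=[m_{ij}]$ is tridiagonal, and
\[
m_{k+1,k}=\delta_kt_{k+1,k},\qquad m_{k,k+1}=\bar\delta_kt_{k,k+1},\qquad
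\delta_k:=\bar l_{k+1,k+1}^{\,-1}u_{kk}\ne0.
\]
The numbers $\delta_k$ do not depend on $T$. Define $D:=\diag(d_1,\dots,d_n)$ by $d_1:=1$ and $\bar d_{k+1}\delta_kd_k=1$. Then $D^*MD$ and $T$ have the same off-diagonal entries, and we take $S:=uL^{-1}D$.
\end{proof}

The finite case of the following lemma is a classical argument with norms; compare \cite{wal}.

\begin{lemma}\label{l_cos}
Let $A$ and $T$ be nonsingular matrices with similar cosquares, and let $T$ be tridiagonal. If the involution is the identity, assume that neither $1$ nor $-1$ is an eigenvalue of these cosquares. Then $A$ is *congruent to $T+D$ for some diagonal matrix $D$. If $\F$ is finite, one can take $D=0$.
\end{lemma}

\begin{proof}
After a *congruence of $A$, both matrices have the same cosquare $\Phi$. Then
\[
A^*=A\Phi^{-1}=\Phi^*A,\qquad T^*=T\Phi^{-1}=\Phi^*T.
\]
Write $A=T\rho$. We get $T\rho\Phi^{-1}=\Phi^*T\rho=T\Phi^{-1}\rho$, so $\rho$ commutes with $\Phi$ and $A^*=T^*\rho$. The last equality gives $T\rho=\rho^*T$.

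Put $\R:=\F[\Phi,\rho]$ and $u^\circ:=T^{-1}u^*T$. Then $\Phi^\circ=\Phi^{-1}$, $\rho^\circ=\rho$, and $(aI)^\circ=\bar aI$. So $u\mapsto u^\circ$ is an involution on the commutative algebra $\R$. Moreover,
\[
u^*T^*=Tu^\circ\Phi^{-1}=T^*u^\circ .
\]
Take $y:=\Phi$ if the involution on $\F$ is the identity, and $y:=\theta I$ otherwise. Then $y-y^\circ$ is invertible, and $z:=y(y-y^\circ)^{-1}$ satisfies $z+z^\circ=I$. If $\F$ is infinite, Lemma \ref{l_key} with $\mathcal T=\{T,T^*\}$ completes the proof.

Let $\F$ be finite. Since $u^*Au=Tu^\circ\rho u$, it suffices to solve $u^\circ\rho u=I$ in $\R$. Let $\mathcal J$ be the radical of $\R$. The ring $\R/\mathcal J$ is a product of finite fields, which are permuted by the involution. On two fields that are interchanged, each fixed element $(a,a^\circ)$ is the norm of $(a,1)$. On a field that is mapped to itself the involution is not the identity, because $y-y^\circ$ is invertible, and so the norm maps this field onto its fixed field. Hence there is $u$ such that $u^\circ\rho u\in I+\mathcal J$.

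If $u^\circ\rho u=I+h$ with $h\in\mathcal J^i$, then $h^\circ=h$, and replacing $u$ by $u(I-zh)$ makes $u^\circ\rho u\in I+\mathcal J^{2i}$. The process ends since $\mathcal J$ is nilpotent.
\end{proof}

\section{Bilinear forms and the eigenvalues $\pm1$}\label{s_pm}

In this section the involution is the identity, and $A(u,v)=u^TAv$ is a nondegenerate bilinear form on a space $V$. Its cosquare $\Phi$ is characterized by the first of the identities
\begin{equation}\label{id}
A(u,v)=A(\Phi v,u),\qquad A(\Phi u,\Phi v)=A(u,v).
\end{equation}
By \eqref{id}, the left and right orthogonal complements of a $\Phi$-invariant subspace $X$ coincide and are $\Phi$-invariant; we denote them by $X^\perp$. The map induced by $\Phi$ on $X/(X\cap X^\perp)$ is the cosquare of the induced form.

Fix $\varepsilon\in\{1,-1\}$ and put $\nu:=\Phi-\varepsilon I$. Then
\begin{equation}\label{adj}
A(u,\nu v)=A(\nu'u,v),\qquad \nu':=\Phi^{-1}-\varepsilon I=-\varepsilon\Phi^{-1}\nu.
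\end{equation}

The following splitting is standard (compare \cite{rie}). We prove it in order to make clear that it holds in every characteristic.

\begin{lemma}\label{l_split}
The space $V$ is an orthogonal direct sum of $\Phi$-invariant subspaces, on each of which $\Phi$ either does not have the eigenvalue $\varepsilon$ or is similar to $J_n(\varepsilon)$ or $J_n(\varepsilon)\oplus J_n(\varepsilon)$ for some $n$.
\end{lemma}

\begin{proof}
For large $t$ we have $V=\ker\nu^t\oplus\im\nu^t$, and this sum is orthogonal by \eqref{adj}. So we may assume that $\nu^n=0\ne\nu^{n-1}$. Define the nonzero form $B(u,v):=A(u,\nu^{n-1}v)$. As $\Phi$ acts on $\im\nu^{n-1}$ as $\varepsilon I$, \eqref{id} and \eqref{adj} give
\[
B(u,v)=\varepsilon A(\nu^{n-1}v,u),\qquad
B(v,u)=(-1)^{n-1}A(\nu^{n-1}v,u).
\]
Thus $B$ is symmetric or skew-symmetric. Hence it is nondegenerate on some subspace $Y$ of dimension $r\in\{1,2\}$.

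Put $X:=Y+\nu Y+\dots+\nu^{n-1}Y$. Let $w=\sum_{j=i}^{n-1}\nu^jy_j$ with $y_j\in Y$ and $y_i\ne0$. For a suitable $y\in Y$,
\[
A((\nu')^{n-1-i}y,w)=A(y,\nu^{n-1}y_i)=B(y,y_i)\ne0.
\]
Therefore $\dim X=rn$, the form $A$ is nondegenerate on $X$, and $\Phi|_X$ has $r$ Jordan blocks of size $n$. Now $V=X\oplus X^\perp$, and we use induction on the dimension.
\end{proof}

Fix $d\in\F$ with $d\ne\varepsilon$. We call a basis $e_1,e_2,\dots$ of $V$ a \emph{chain} if the matrix of $A$ in this basis is tridiagonal and
\[
A(e_{i+1},e_i)=\begin{cases}
\varepsilon A(e_i,e_{i+1})&\text{for odd }i,\\
d\,A(e_i,e_{i+1})&\text{for even }i.\end{cases}
\]
We construct a chain from its two ends. The reduction to a smaller space is of the kind used in staircase algorithms \cite{bmx}; the point is that the end vectors can be prescribed.

\begin{lemma}\label{l_chain}
Let $\Phi$ be similar to a direct sum of $r$ copies of $J_n(\varepsilon)$, with $r\in\{1,2\}$. Let $v_1,\dots,v_r$ be any basis of $N:=\ker\nu$. Then $V$ has a chain that begins with $v_1$ and, if $r=2$, ends with $v_2$.
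\end{lemma}

\begin{proof}
Define
\[
K(u,w):=A(u,w)-\varepsilon A(w,u)=A(\nu w,u).
\]
Then $K(w,u)=-\varepsilon K(u,w)$, and $N$ is the radical of $K$. If $n=1$, then $K=0$ and $v_1,\dots,v_r$ is a chain.

Let $n\ge2$. By \eqref{adj}, $W:=N^\perp$ equals $\im\nu$, so it contains $N$. The form induced by $A$ on $V':=W/N$ is nondegenerate, and its cosquare has $r$ Jordan blocks $J_{n-2}(\varepsilon)$; if $n=2$, then $V'=0$. Choose $u_1,\dots,u_r\in V$ such that
\begin{equation}\label{dual}
A(v_i,u_j)=\delta_{ij},\qquad\text{and so}\qquad A(u_j,v_i)=\varepsilon\delta_{ij}.
\end{equation}
They span a complement of $W$, and \eqref{dual} is preserved if we add vectors of $W$ to them.

\emph{Step 1: we make the matrix of $K$ tridiagonal.} If $n=2$, we go directly to the basis \eqref{basis} below, with $t=0$. Let $n\ge3$. Let $K'$ be the form induced by $K$ on $V'$, and let $N'$ be its radical, which has dimension $r$. The linear functions $\varphi_i:=K(u_i,\cdot)$ are well defined on $V'$. If $w\in W$ represents an element of $N'$ on which all $\varphi_i$ vanish, then $K(V,w)=0$ and $w\in N$. Hence $N'$ has a basis $w_1,\dots,w_r$ such that $\varphi_i(w_j)=\delta_{ij}$.

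By induction, $V'$ has a chain $e_1,\dots,e_t$, $t=r(n-2)$, with $e_1=w_1$ and, if $r=2$, $e_t=w_2$. Let $\psi_1$ and $\psi_2$ be the first and the last coordinate functions of this basis. For $i\le r$, the function $\varphi_i-\psi_i$ vanishes on $N'$, so it equals $K'(y_i,\cdot)$ for some $y_i\in V'$. Subtracting a representative of $y_i$ from $u_i$, we make $\varphi_i=\psi_i$.

Denote representatives of $e_1,\dots,e_t$ in $W$ by the same letters. If $r=2$, then $K(e_t,W)=0$ and $K(e_t,u_2)=-\varepsilon$. So by adding a multiple of $e_t$ to $u_1$ we make $K(u_1,u_2)=0$ without changing $\varphi_1$. Now the matrix of $K$ is tridiagonal in the basis
\begin{equation}\label{basis}
v_1,\ u_1,\ e_1,\ \dots,\ e_t,\ u_2,\ v_2,
\end{equation}
in which $u_2$ and $v_2$ are omitted if $r=1$.

\emph{Step 2: we correct the matrix of $A$.} The vector $v_i$ is orthogonal with respect to $A$ to all vectors of \eqref{basis} except $u_i$. By \eqref{dual} and the choice of $e_1,\dots,e_t$, the conditions for a chain remain to be arranged only for the pairs
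\[
(e,u_i)=(e_j,u_i)\qquad\text{and}\qquad(e,u_i)=(u_1,u_2).
\]
Replacing $e$ by $e+\alpha v_i$ adds $\alpha$ to $A(e,u_i)$ and $\varepsilon\alpha$ to $A(u_i,e)$, and changes no other entry of the matrix of $A$. Thus these two entries can be given any values that are consistent with $K(e,u_i)$.

If $e$ and $u_i$ are not adjacent in \eqref{basis}, then $K(e,u_i)=0$, and we make both entries zero. If they are adjacent, then the earlier one has an even position in \eqref{basis}. We make the superdiagonal entry $b$ and the subdiagonal entry $db$ for a suitable $b$. This is possible because the corresponding value $b(1-\varepsilon d)$ of $K$ runs over $\F$. The resulting basis is a chain.
\end{proof}

\section{Matrices over an arbitrary field}\label{s_main}

In this section we prove Theorems \ref{t1} and \ref{t3}. We use the regularization theorem \cite{hs_reg}: over any field with involution, possibly the identity, each square matrix is *congruent to
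\begin{equation}\label{reg}
A\oplus J_{n_1}(0)\oplus\dots\oplus J_{n_t}(0),
\end{equation}
in which $A$ is nonsingular and unique up to *congruence, and $n_1,\dots,n_t$ are unique up to order.

\begin{proof}[Proof of Theorem \ref{t1}]
By \eqref{reg}, it suffices to consider a nonsingular matrix $A$. Let $\Phi$ be its cosquare.

Suppose first that the involution is the identity. We apply Lemma \ref{l_split} with $\varepsilon=1$ and then, if $\charact\F\ne2$, with $\varepsilon=-1$. To each summand with eigenvalue $\varepsilon$ we apply Lemma \ref{l_chain}, taking
\[
d:=c\quad\text{if }\varepsilon=1,\qquad d:=1\quad\text{if }\varepsilon=-1\ne1.
\]
In both cases $\{\varepsilon,d\}=\{1,c\}$. If a superdiagonal entry of the matrix of a chain is zero, then so is the opposite subdiagonal entry. Hence this matrix is a direct sum of matrices with nonzero superdiagonal entries. A diagonal congruence makes these entries equal to $1$, and each summand becomes \eqref{T} or \eqref{T'}.

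We may therefore assume that the involution is not the identity or that $\pm1$ are not eigenvalues of $\Phi$. Since $\Phi^*A\Phi=A$, the matrices $\Phi$ and $\Phi^{-*}$ are similar. So the elementary divisors $p^k$ and $(p^\vee)^k$ of $\Phi$ occur equally often, and the list of elementary divisors is partitioned into groups of three kinds:
\begin{itemize}
\item[(i)] $(x-1)^k$, which occurs only if the involution is not the identity;
\item[(ii)] $p^k$ with $p=p^\vee\ne x-1$;
\item[(iii)] a pair $p^k,(p^\vee)^k$ with $p\ne p^\vee$.
\end{itemize}
The polynomials $p^k$ in (ii) and $(pp^\vee)^k$ in (iii) are admissible. The only point to check is that $\deg p$ is even in (ii) when the involution is the identity. In that case $p=p^\vee$ and $p(1)\ne0$ imply $p(0)=1$, so $p$ is palindromic. A palindromic polynomial of odd degree vanishes at $-1$, which is not an eigenvalue of $\Phi$.

Let $T$ be the direct sum of the matrices $Z_k$, $C(p^k)$, and $C((pp^\vee)^k)$ that correspond to the groups (i), (ii), and (iii). By Lemma \ref{l_comp}, the cosquare of $T$ is similar to $\Phi$. By Lemma \ref{l_cos}, $A$ is *congruent to $T+D$ with diagonal $D$. This is a direct sum of matrices \eqref{T} and \eqref{T'}.
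\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Since $\F$ is finite, we can take $D=0$ in the preceding proof. This gives the required direct sum. Its singular summands are unique by \eqref{reg}. By Lemma \ref{l_comp}, the other summands are determined by the elementary divisors of the cosquare of the nonsingular part.
\end{proof}

\section{Canonical matrices for congruence}\label{s_can}

In this section we prove Theorem \ref{t2} by substituting the matrices of Lemma \ref{l_comp} into known classifications.
\medskip

(a) We use \cite[Theorem 2.2 and Lemma 2.3]{hs} (see also \cite[Theorem 3]{ser}), which state the following for a field of characteristic not $2$ with the identity involution. There is a matrix whose cosquare has the single elementary divisor $p^k$ if and only if
\begin{equation}\label{exist}
p=p^\vee\qquad\text{and}\qquad p\ne x+(-1)^{k+1}.
\end{equation}
For each such $p^k$, fix any matrix $R$ with this property, and let $\Phi$ be its cosquare. Then every square matrix is congruent to a direct sum of matrices of three types:
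\begin{itemize}
\item[(i)] $J_n(0)$;
\item[(ii)] $[\Psi\dia I]$, in which $\Psi$ is nonsingular and has a single elementary divisor $p^k$ that violates \eqref{exist};
\item[(iii)] $Rq(\Phi)$, in which $q$ is a Laurent polynomial, with $q(x)=q(1/x)$, that represents a nonzero element $q(\kappa)$ of the field $\F(\kappa):=\F[x]/(p)$.
\end{itemize}
The summands (i) are unique. The summands (ii) are unique up to similarity of $\Psi$ and replacement of $p$ by $p^\vee$. The group of summands (iii) with the same $p^k$ is determined exactly up to equivalence of the Hermitian form $\sum_iq_i(\kappa)x_i^\circ x_i$ over $\F(\kappa)$ with the involution $\kappa^\circ=\kappa^{-1}$.

By Lemma \ref{l_comp}, we can take as $R$ the matrices in the last three rows of \eqref{tab} with $\gamma=1$. The involution on $\F(\kappa)$ is the identity if and only if $p=x\pm1$. The Hermitian forms in question are classified as follows.
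\begin{itemize}
\item If $\F$ is algebraically closed, they are determined by their rank.
\item If $\F$ is real closed, they are determined by their rank and signature.
\item If $\F$ is finite, they are determined by their rank when $\deg p\ge2$, and by their rank and discriminant when $p=x\pm1$.
\end{itemize}
So we can take the $q_i$ to be the constants $\gamma$ described in the theorem, and these constants are unique up to order.

The summands (ii) with $p=p^\vee$ are $[J_k(1)\dia I]$ with even $k$ and $[J_k(-1)\dia I]$ with odd $k$. They are congruent to $H_k^+$ and $H_k^-$ by Lemma \ref{l_comp}(c). If $p\ne p^\vee$, then the cosquare of $C((pp^\vee)^k)$ has the elementary divisors $p^k$ and $(p^\vee)^k$. The only direct sum of matrices (i)--(iii) with this property is the corresponding matrix (ii). Hence these two matrices are congruent.
\medskip

(b) By \cite[Theorem 2.1(b)]{hs}, over an algebraically closed field of characteristic $2$ each square matrix is congruent to a direct sum, unique up to order, of the following matrices:
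\begin{itemize}
\item $J_n(0)$;
\item $[J_k(\lambda)\dia I]$, in which $\lambda\ne0$ is determined up to inversion;
\item for odd $k$, any fixed matrix whose cosquare is similar to $J_k(1)$.
\end{itemize}
The last matrix and $[J_k(1)\dia I]$ are not allowed to occur together for the same $k$. By Lemma \ref{l_comp}, we can replace them by $Z_k$ and $H_k^+$. For $\lambda\ne1$, the argument in (a) shows that $[J_k(\lambda)\dia I]$ is congruent to $C((pp^\vee)^k)$ with $p=x-\lambda$. This completes the proof of Theorem \ref{t2}.

\section{Pairs of matrices}\label{s_pairs}

A pair $(A,B)$ is \emph{tridiagonalizable} if $S^*AS$ and $S^*BS$ are tridiagonal for some nonsingular $S$. By \cite{fhs}, all pairs of Hermitian matrices, and all pairs in which each matrix is symmetric or skew-symmetric, are tridiagonalizable over an algebraically closed field of characteristic not $2$.

\begin{theorem}\label{t_pairs}
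{\rm(a)} Over any field with nonidentity involution, every pair of Hermitian matrices is tridiagonalizable.

In {\rm(b)--(d)}, the involution is the identity.

{\rm(b)} Over any field of characteristic not $2$, every pair consisting of a symmetric and a skew-symmetric matrix is tridiagonalizable.

{\rm(c)} Over any infinite field of characteristic not $2$, every pair of symmetric matrices is tridiagonalizable.

{\rm(d)} Over any field that is not algebraically closed, there is a pair of alternating matrices that is not tridiagonalizable.
\end{theorem}

\begin{proof}
(a), (b) Put $M:=A+\theta B$ in case (a) and $M:=A+B$ in case (b). Then $A$ and $B$ are linear combinations of $M$ and $M^*$. Apply Theorem \ref{t1} to $M$.

(c) We first construct a tridiagonal symmetric pencil that is equivalent to $xA+B$. By Kronecker's theorem \cite[Chapter XII]{gan}, $xA+B$ is equivalent to a direct sum, unique up to order, of pencils
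\[
xI+\Psi,\qquad xJ_n(0)+I,\qquad X_k,\qquad X_k^T.
\]
Here $\Psi$ is a companion matrix, and $X_k$ is the $k\times(k+1)$ pencil with $x$ on the diagonal, $1$ on the superdiagonal, and $0$ elsewhere. Since $A$ and $B$ are symmetric, $X_k$ and $X_k^T$ occur equally often.

Consider symmetric tridiagonal pencils whose superdiagonal is $x,1,x,1,\dots$. The one of size $2k+1$ with zero diagonal becomes $X_k\oplus X_k^T$ after permutations of rows and columns. For a monic polynomial $f$ of degree $n$, Lemma \ref{l_det} with $P=x^2$, $Q=b=1$, and $\deg\ell_j\le1$ gives such an $n\times n$ pencil $M$ with $\det M=\pm f$ and $\det M'=\pm1$. It is equivalent to $xI+\Psi$ if $f=\det(xI+\Psi)$. Taking $f=x^n$ and interchanging the two coefficients of $M$, we obtain a pencil that is equivalent to $xJ_n(0)+I$.

Thus $S_1^TAS_2=T_1$ and $S_1^TBS_2=T_2$ for some nonsingular $S_1,S_2$ and symmetric tridiagonal $T_1,T_2$. Put $\rho:=S_2^{-1}S_1$. The pair $(A,B)$ is congruent via $S_1$ to $(T_1\rho,T_2\rho)$. These matrices are symmetric, so $\rho^TT_i=T_i\rho$. Apply Lemma \ref{l_key} with $\mathcal T=\{T_1,T_2\}$, $\R=\F[\rho]$, the identity involution on $\R$, and $z=I/2$.

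(d) Let $\Psi$ have an irreducible characteristic polynomial $p$ of degree at least $2$, and put
\[
A:=\begin{bmatrix}0&I\\-I&0\end{bmatrix},\qquad
B:=\begin{bmatrix}0&\Psi\\-\Psi^T&0\end{bmatrix}.
\]
Then $\det(xA-B)=p^2$. Each pair that is congruent to $(A,B)$ is alternating. The determinant of a tridiagonal alternating pencil $[m_{ij}]$ of even size is $\prod_im_{2i-1,2i}^2$, which is a product of polynomials of degree at most $1$ and so is not a nonzero multiple of $p^2$.
\end{proof}

\begin{remark}
Alternating matrices are symmetric in characteristic $2$. Hence (d) shows that the restriction on the characteristic in (c) cannot be removed. We do not know whether (c) holds over finite fields of odd order. Lemma \ref{l_key} needs an infinite field, and the argument with norms in Lemma \ref{l_cos} fails when the involution on $\R$ is the identity.
\end{remark}

\end{document}
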